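\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\act}{\triangleright}
\newcommand{\rd}{{}^{*}}

\newenvironment{pf}{\noindent Proof:}{\hfill$\Box$\medskip}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\title{Moderate Growth without Weak Dimension Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
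\maketitle

\begin{abstract}
A tensor category of moderate growth need not come from a weak quasi Hopf
algebra. Over every field we construct a tensor category, generated by one self
dual object whose $n$-th tensor power has length at most $2^{23n}$, which has no
weak dimension function. It is reconstructed from the tilting modules over a
category of planar diagrams.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Growth is the basic obstruction to realizing a tensor category by finite
dimensional linear algebra. If the objects are vector spaces and their product is
a quotient of the usual one, then the length of $X^{\otimes n}$ grows at most
exponentially. This property is called moderate growth. For symmetric categories
in characteristic zero it is also sufficient: by Deligne's theorem
\cite{deligne} it yields a fiber functor to super vector spaces. Coulembier,
Etingof and Ostrik \cite{ceo} proved an analogue for Frobenius exact categories in
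positive characteristic.

Without a symmetry even fusion categories may lack a fiber functor, and one has
to ask for less. The weak quasi Hopf algebras of Mack and Schomerus \cite{ms}
allow a truncated tensor product. H\"aring \cite{haring} showed that for a
semisimple braided category such an algebra can be built from a weak dimension
function, which is an additive function with $D(X\otimes Y)\le D(X)D(Y)$, and that
every rational category has one. Ciamprone, Giannone and Pinzari \cite{cgp} treat
categories with infinitely many simple objects under the hypothesis that such a
function is given. It exists for finite tensor categories and for rigid
$C^*$-categories, where the Frobenius--Perron dimension and the intrinsic
dimension are available. Other categories of moderate growth have been examined
one family at a time, most recently in \cite{delannoy}.

This leaves the question whether moderate growth alone guarantees a weak
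dimension function. A positive answer would be a weak form of Deligne's theorem
for arbitrary tensor categories. To our knowledge the question has not been
decided before. We show that the answer is no.

The obstruction we use is a tree of objects in which the square of each object of
generation $k$ contains $2^{2^k}$ objects of generation $k+1$. Every generation
doubles the lower bound for the dimension of the root. Lengths are affected much
less, because two objects of the same generation branch only if they are equal,
and this is rare.

There are two steps in realizing this picture. In section \ref{diagrams} we encode
the tree in a category $\cD$ of planar diagrams. Children are quotients of the
square in even generations and subobjects in odd ones, so that two vertices of a
diagram can never be joined. In section \ref{construction} we turn $\cD$ into an
abelian tensor category $\cT$ and count composition factors.

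We conclude that there is a finitely generated tensor category of moderate growth
which is not a representation category of a weak quasi Hopf algebra, has no tensor
functor to a finite tensor category and has no nonzero finite module category. It
is not semisimple, and we leave the semisimple case of the question open.

\section{Tensor Categories and Diagrams}\label{diagrams}

\subsection{Definitions}

Let $\K$ be any field and $\Vect$ the category of finite dimensional vector spaces
over $\K$. Following \cite{egno}, a {\bf tensor category} is a $\K$-linear abelian
rigid monoidal category with bilinear tensor product and ${\rm End}(1)=\K$, in
which morphism spaces have finite dimension and every object $X$ has finite
{\bf length} $\ell(X)$. No braiding is assumed. The {\bf left dual} $X^*$ comes
with $\ev_X:X^*\otimes X\to1$ and $\coev_X:1\to X\otimes X^*$. The {\bf right dual}
is written $\rd X$. The tensor product and the duality functors are exact, and the
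unit is simple.

An object $V$ {\bf generates} the category if every object is a subquotient of a
finite direct sum of tensor powers of $V$. The category has {\bf moderate growth}
if for every $X$ there is a constant $C$ with $\ell(X^{\otimes n})\le C^n$ for all
$n$.

We fix a rooted {\bf tree} with root $o$ of level $0$, in which each vertex of
level $k$ has $2^{2^k}$ children. A vertex of level $k$ has {\bf weight} $2^k$.
There are $2^{2^k-1}$ vertices of this weight.

\subsection{Weak Dimension Functions}

\begin{de}
A {\bf weak dimension function} on a tensor category is a function $D$ from
objects to $[0,\infty)$, not identically zero, which is additive on short exact
sequences and satisfies
\[ D(X\otimes Y)\le c\,D(X)D(Y) \]
with a constant $c>0$.
\end{de}

In \cite{haring} one requires in addition integer values, $c=1$, $D(1)=1$ and
$D(X)=D(X^*)$. Dropping these conditions makes our result stronger.

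\begin{prop}\label{sources}
A tensor category $\cC$ has a weak dimension function as soon as one of the
following exists:
\begin{enumerate}
\item a nonzero exact functor $F:\cC\to\Vect$ with epimorphisms
$F(X)\otimes F(Y)\to F(X\otimes Y)$;
\item a nonzero exact functor $F$ to a finite tensor category with
$F(X)\otimes F(Y)\cong F(X\otimes Y)$;
\item an exact monoidal functor $F$ to the bimodules of finite left dimension over
a division ring;
\item an action, exact in both variables, on a nonzero abelian category with
objects of finite length and finitely many simple objects.
\end{enumerate}
\end{prop}
\begin{pf}
In cases 1 and 3 take the dimension of $F(X)$. In case 4 use the function of
\cite{haring}, namely $D(X)=\sum_S\ell(X\otimes S)$ with $S$ running over the
simple objects. It is the sum of the entries of a nonnegative matrix which depends
multiplicatively on $X$, so it is submultiplicative. In case 2 compose $F$ with
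the function obtained from the action of the target on itself.
\end{pf}

\begin{prop}\label{obstruction}
Suppose that a tensor category contains nonzero objects $X_a$, indexed by the
vertices of the tree, such that the sum of the $X_b$ over the children $b$ of $a$
is a subquotient of $X_a\otimes X_a$. Then it has no weak dimension function.
\end{prop}
\begin{pf}
Let $D$ be one. Replacing $D$ by $cD$ we may assume $c=1$. Then
$D(X)\le D(1)D(X)$ gives $D(1)\ge1$. Put $\delta(a)=D(X_a^*)D(X_a)$. Since the
evaluation is an epimorphism, $\delta(a)\ge1$. The hypothesis holds for the duals
as well. For $a$ of level $k$ the Cauchy--Schwarz inequality therefore gives
\[
\delta(a)^2\ \ge\ \sum_bD(X_b^*)\sum_bD(X_b)\ \ge\
\Big(\sum_b\sqrt{\delta(b)}\Big)^2\ \ge\ 2^{2^{k+1}}\min_b\delta(b).
\]
Let $a_0=o$ and let $a_{k+1}$ be a child of $a_k$ at which $\delta$ is minimal.
The numbers $x_k=2^{-k}\log_2\delta(a_k)$ are nonnegative and satisfy
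$x_k\ge1+x_{k+1}$. Hence $x_0\ge k$ for all $k$, which is absurd.
\end{pf}

\subsection{Graphical Calculus}

A {\bf letter} is a pair $p=(a,j)$ of a vertex $a$ and a residue
$j\in\mathbb{Z}/4$. It is {\bf positive} if $j$ plus the level of $a$ is even and
{\bf negative} otherwise. We put $p^*=(a,j+1)$ and $\rd p=(a,j-1)$. Both
operations change the sign, and $p^{**}\ne p=p^{****}$. A {\bf word} is a finite
sequence of letters, possibly empty. Its {\bf degree} is the number of its letters
and its {\bf weight} is the sum of the weights of their vertices.

Let $\Theta$ be the set of all words
\[
(a,j)(a,j)(b,j-1),\qquad (b,j+1)(a,j)(a,j),\qquad (a,j+2)(b,j+1)(a,j),
\]
where $(a,j)$ is positive and $b$ is a child of $a$. All letters in these words
are positive. The {\bf rotation} $pqs\mapsto s^{**}pq$ permutes $\Theta$.

A {\bf diagram} $w\to v$ is a partition of the letters of $w$ and $v$ into
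{\bf blocks}, whose elements we call {\bf legs}. We draw $w$ above $v$. To compose
two diagrams, one joins blocks which share a letter of the middle word and then
erases the middle word, discarding blocks which become empty. With juxtaposition
as tensor product this is a strict monoidal category.

\begin{de}
$\cD$ is the monoidal subcategory on all words generated by the following
diagrams, each of which consists of a single block:
\[
\begin{array}{ll@{\qquad}ll}
\mbox{\bf cap} & p^*p\to\emptyset, &
\mbox{\bf merge} & pq\to r\quad\mbox{if } r^*pq\in\Theta,\\[1mm]
\mbox{\bf cup} & \emptyset\to pp^*, &
\mbox{\bf split} & q\to pr\quad\mbox{if } r^*p^*q\in\Theta.
\end{array}
\]
Caps and merges generate the monoidal subcategory $\cD^-$ of {\bf lowering}
morphisms. Cups and splits generate the monoidal subcategory $\cD^+$ of
{\bf raising} morphisms. A generator tensored with identities is called
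{\bf elementary}.
\end{de}

Caps and cups make $\cD$ rigid. Turning diagrams by half a turn and replacing each
letter $p$ by $p^*$ exchanges caps with cups and, by rotation invariance, merges
with splits. Thus each statement on $\cD^-$ has a counterpart for $\cD^+$.
The definition and rotation invariance also give
\begin{equation}\label{mates}
\begin{array}{lcl}
p^*q\to r\mbox{ is a merge}&\Longleftrightarrow&q\to pr\mbox{ is a split},\\
qp\to r\mbox{ is a merge}&\Longleftrightarrow&q\to rp^*\mbox{ is a split}.
\end{array}
\end{equation}
We shall often use the {\bf sign rule}: in a merge or a split all letters of the
source are positive and all letters of the target are negative.

The place between neighbouring letters $pq$ of a word is a {\bf junction}. It is
{\bf lowering} if $pq$ is the source of a cap or merge, {\bf raising} if $pq$ is
the target of a cup or split, and {\bf neutral} otherwise. By the sign rule and
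$p^{**}\neq p$ no junction is both lowering and raising. Let $R(pq)$ be the set of
words $r$ for which $pq\to r$ or $r\to pq$ is a generator. The list of words in
$\Theta$ shows that a junction which is not neutral is of one of three kinds.
\begin{itemize}
\item {\bf Cancellation}: $q=p^*$ or $p=q^*$, and $R(pq)$ consists of the empty
word.
\item {\bf Ascent}: $p=q=(a,j)$, and $R(pq)$ consists of the letters $(b,j)$ for
all children $b$ of $a$. Every word $pp$ is of this kind.
\item {\bf Descent}: one of the letters has a vertex $a$, the other has a child of
$a$, and $R(pq)$ consists of a single letter with vertex $a$.
\end{itemize}
In particular only finitely many lowering morphisms start at a given word, and
only finitely many raising morphisms end there.

We write $(s;t)$ for a block with upper legs $s$ and lower legs $t$.

\begin{lemma}\label{blocks}
A diagram lies in $\cD^-$ if and only if it is noncrossing and each block has one
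of the forms
\[
(p;p),\qquad(p^*p;\emptyset),\qquad(pq;r)\mbox{ with }r^*pq\in\Theta,\qquad
(pqs;\emptyset)\mbox{ with }pqs\in\Theta .
\]
\end{lemma}
\begin{pf}
The condition is preserved if we put an elementary cap on top of a diagram. If we
put a merge $pq\to r$ on top, then $r$ is negative. So its old block is $(r;r)$,
$(r^*r;\emptyset)$ or $(r(\rd r);\emptyset)$. The new block is $(pq;r)$,
$(r^*pq;\emptyset)$ or $(pq(\rd r);\emptyset)$, and all three are allowed.

Conversely, let a diagram other than an identity satisfy the condition. Choose two
upper legs of a common block at minimal distance. They are neighbours, since a
letter between them would belong either to the same block or to a block lying
entirely between them, and both cases give a closer pair. If they belong to a
block $(p^*p;\emptyset)$ or $(pq;r)$, we factor off this cap or merge. In a block
$(pqs;\emptyset)$ we factor off the merge $pq\to s^*$ or $qs\to\rd p$, and a cap
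remains. In each case the remaining diagram satisfies the condition, and we finish
by induction on the degree of the source.
\end{pf}

\begin{lemma}\label{reedy}
Every morphism of $\cD$ is uniquely of the form $g\circ f$ with $f\in\cD^-$ and
$g\in\cD^+$.
\end{lemma}
\begin{pf}
Write the morphism as a product of elementary ones. Suppose that a raising factor
is followed directly by a lowering one. The first creates a pair of neighbouring
letters and the second consumes such a pair. The pairs differ, because no junction
is both raising and lowering. If they are disjoint, the factors can be
interchanged. If they share one letter, the sign rule excludes a split followed by
a merge. A cup followed by a cap is an identity. By (\ref{mates}) a cup followed
by a merge is a split, and a split followed by a cap is a merge. Each step reduces
the number of factors, or keeps it and reduces the number of pairs of factors in
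the wrong order. This proves existence.

In $g\circ f$ a letter $r$ of the middle word lies in a block $(r;r)$ or $(pq;r)$
of $f$ and in a block $(r;r)$ or $(r;p'q')$ of $g$. By the sign rule at least one
of them is $(r;r)$. So the letters of the middle word can be read off, in order,
from those blocks of $g\circ f$ which meet both source and target. The other
blocks belong to $f$ if they lie in the source and to $g$ if they lie in the
target. This determines $f$ and $g$.
\end{pf}

Given words $v,v'$, call a lowering morphism $vv'\to u$ {\bf reduced} if each block
has at most one leg in $v$ and at most one in $v'$. Reduced raising morphisms
$u\to vv'$ are defined in the same way.

\begin{lemma}\label{cut}
Every lowering morphism $f:ww'\to u$ is uniquely of the form
$h\circ(g\otimes g')$ with lowering morphisms $g:w\to v$, $g':w'\to v'$ and a
reduced lowering morphism $h:vv'\to u$.
\end{lemma}
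\begin{pf}
If some block has two legs in $w$, take a closest such pair and factor off an
elementary morphism as in lemma \ref{blocks}. Repeating this in $w$ and in $w'$
gives existence.

For uniqueness note that no block of $h$ lies inside $v$. Hence the blocks of $g$
without a lower leg are exactly the blocks of $f$ contained in $w$. The letters of
$v$ correspond bijectively to the other blocks $B$ of $f$ which meet $w$. If $B$
has one leg in $w$, the letter is this leg. If $B$ has two legs in $w$, the letter
$r$ is the target of a merge and is negative. Its block in $h$ is then $(r;r)$ or
a cap joining it to a positive letter of $v'$, and this letter is not changed by
$g'$. In both cases the third leg of $B$ determines $r$. So $f$ determines $g$,
likewise $g'$, and then $h$.
\end{pf}

\subsection{Tilting Modules}

A {\bf module} is a functor $M:\cD\to\Vect$. Its {\bf latching space} and
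{\bf matching space} at a word $w$ are
\[
\Lat_wM=\mathop{\rm colim}_{u\to w}M(u),\qquad \Mat_wM=\lim_{w\to u}M(u).
\]
They are taken over the nonidentity morphisms of $\cD^+$ ending at $w$ and of
$\cD^-$ starting at $w$, respectively. They are finite dimensional, and there are
natural maps
\begin{equation}\label{latmat}
\Lat_wM\longrightarrow M(w)\longrightarrow\Mat_wM .
\end{equation}

Lemma \ref{reedy} says that $\cD$ is a Reedy category. We use one standard fact
about such categories, see \cite[Section 5.2]{hovey} or
\cite[Chapter 15]{hirschhorn}. Let $\cD_n$ be the full subcategory of words of
degree at most $n$. For $w$ of degree $n$ the outer terms of (\ref{latmat}) and
the composite map depend only on the restriction of $M$ to $\cD_{n-1}$. To extend
a module from $\cD_{n-1}$ to $\cD_n$ is the same as to choose a factorization
(\ref{latmat}) of this map for every such $w$. To extend a morphism $M\to N$ is
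the same as to choose linear maps $M(w)\to N(w)$ compatible with both arrows of
(\ref{latmat}).

\begin{de}
A module is {\bf cofibrant} if the first map in {\rm(\ref{latmat})} is always
injective, {\bf fibrant} if the second is always surjective, and {\bf tilting} if
it is both. The category of tilting modules is denoted by $\cM$.
\end{de}

The next lemma collects the usual lifting arguments for Reedy diagrams.

\begin{lemma}\label{lifting}
\begin{enumerate}
\item[\rm(a)] $M$ is cofibrant if and only if it is free over $\cD^+$, that is,
there are subspaces $C_u\subset M(u)$ such that
$\bigoplus_{(u\to w)\in\cD^+}C_u\to M(w)$ is bijective for all $w$. Any complements
of the images of the latching spaces can serve as $C_u$. Dually, $M$ is fibrant if
and only if it is cofree over $\cD^-$.
\item[\rm(b)] Let $0\to A\to B\to C\to0$ be exact. If $B,C$ are cofibrant, so is
$A$. If $A,B$ are fibrant, so is $C$. If $A$ is fibrant and $C$ is cofibrant, the
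sequence splits.
\item[\rm(c)] If $M$ is cofibrant and $N$ is fibrant, every morphism between their
restrictions to $\cD_n$ extends to a morphism $M\to N$.
\end{enumerate}
\end{lemma}
\begin{pf}
(a) If the decomposition holds in degrees below that of $w$, then $\Lat_wM$ is the
sum of the $C_u$ over the nonidentity raising morphisms $u\to w$. Both directions
follow by induction.

(b) Free modules are projective. So if $C$ is cofibrant, $A$ is a direct summand
of $B$ over $\cD^+$. This gives the first claim, and the second is dual. For the
third, note that
\[ B(w)\longrightarrow C(w)\times_{\Mat_wC}\Mat_wB \]
is surjective, because $\Mat_w$ is left exact and $A$ is fibrant. Given a section
on $\cD_{n-1}$ and $w$ of degree $n$, we have to lift a map on $C(w)$ through this
surjection, with a prescribed lift on the subspace $\Lat_wC$. For vector spaces
this is always possible.

(c) Lift in the same way, using the injection $\Lat_wM\to M(w)$ and the surjection
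$N(w)\to\Mat_wN$.
\end{pf}

\section{Construction of the Tensor Category}\label{construction}

The passage from a category of diagrams with a triangular factorization to an
abelian category by way of tilting modules goes back to Ringel \cite{ringel}.
Brundan and Stroppel \cite{bs} extended it to infinite categories, and Flake and
Gruber \cite{fg} gave a monoidal version. Raedschelders and Van den Bergh
\cite{rvdb} described the comodules of universal Hopf algebras by free rigid
categories similar to $\cD$, and Chirvasitu \cite{chirvasitu} labelled the simple
comodules of free Hopf algebras by words. Our construction follows these ideas. In
the last two papers a fiber functor is given from the start. We cannot have one,
so we define the tensor product directly and give all proofs.

Let $\cA$ be the abelian category of $\K$-linear functors $\cM\to\Vect$. Each word
$w$ defines an object $E_w\in\cA$ by $E_w(M)=M(w)$. For a module $M$ let $M_w$ be
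the module $v\mapsto M(vw)$.

\begin{lemma}\label{shift}
Let $M\in\cM$ and $X\in\cA$. Then all $M_w$ are tilting, and so is the module
\[ X\act M:\ w\longmapsto X(M_w). \]
\end{lemma}
\begin{pf}
Choose $C_u$ as in lemma \ref{lifting}(a). Let $G(v',w')$ be the sum of the $C_u$
over all reduced raising morphisms $u\to v'w'$. The raising version of lemma
\ref{cut} gives
\[
M(vw)=\bigoplus_{(v'\to v)\in\cD^+}\ \bigoplus_{(w'\to w)\in\cD^+}G(v',w'),
\]
compatibly with raising morphisms in both variables. Hence $M_w$ is cofibrant.
Dually it is fibrant.

Let $\Lambda_w$ be the colimit of the modules $M_{w'}$ over the nonidentity
raising morphisms $w'\to w$. The same formula gives an exact sequence of modules
\[
0\to\Lambda_w\to M_w\to Q_w\to0,\qquad
Q_w(v)=\bigoplus_{(v'\to v)\in\cD^+}G(v',w),
\]
in which $Q_w$ is cofibrant. We claim that $Q_w$ is tilting and that the sequence
splits. Assume this in lower degrees and choose splittings there. Applying the
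proof of lemma \ref{lifting}(a) in the second variable, we find that $\Lambda_w$
is the direct sum of the $Q_{w'}$ over the nonidentity raising morphisms
$w'\to w$. So $\Lambda_w$ is tilting, and the claim follows from lemma
\ref{lifting}(b).

We now have $M_w\cong\bigoplus_{(w'\to w)\in\cD^+}Q_{w'}$ inside $\cM$, compatibly
with raising morphisms in $w$. The functor $X$ preserves this finite direct sum.
Thus $X\act M$ is free over $\cD^+$ on the spaces $X(Q_{w'})$. The same argument
with all arrows reversed shows that it is cofree over $\cD^-$.
\end{pf}

\begin{lemma}\label{monoidal}
The formula $(X\otimes Y)(M)=Y(X\act M)$ makes $\cA$ a strict monoidal category
whose tensor product is exact in both variables. The functor $w\mapsto E_w$ from
$\cD$ to $\cA$ is strict monoidal.
\end{lemma}
\begin{pf}
The module $X\act M$ depends functorially and linearly on $X$ and on $M$. From
$(M_w)_v=M_{vw}$ we get $X\act M_w=(X\act M)_w$, and therefore
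\[ (X\otimes Y)\act M=Y\act(X\act M). \]
This gives associativity. The unit is $E_\emptyset$, and
$(E_v\otimes E_w)(M)=M(vw)$. The same identities hold for morphisms.

Exactness in $Y$ is clear. A short exact sequence $0\to X'\to X\to X''\to0$ gives
a short exact sequence $0\to X'\act M\to X\act M\to X''\act M\to0$ of tilting
modules. It splits by lemma \ref{lifting}(b), so it stays exact when $Y$ is
applied.
\end{pf}

Let $\cT$ be the smallest full subcategory of $\cA$ which contains all $E_w$ and
is closed under finite direct sums, kernels and cokernels. It is abelian, and the
inclusion into $\cA$ is exact.

\begin{lemma}\label{rigid}
$\cT$ is closed under the tensor product and is rigid.
\end{lemma}
\begin{pf}
The first claim follows from $E_v\otimes E_w=E_{vw}$ and exactness. The $E_w$ have
left and right duals of the same form, since $\cD$ is rigid.

Let $f:X\to Y$ be a morphism between objects with duals. Let $\pi:Y\to C$ be its
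cokernel and $i:K\to Y^*$ the kernel of $f^*$. Then
\[
\ev_Y(i\otimes f)=\ev_X(f^*i\otimes\id)=0,\qquad
(\pi\otimes f^*)\coev_Y=(\pi f\otimes\id)\coev_X=0 .
\]
By exactness $\ev_Y$ and $\coev_Y$ induce maps $K\otimes C\to1$ and
$1\to C\otimes K$. Their zigzag identities follow from those of $Y$ after
composing with the epimorphism $\pi$ or the monomorphism $i$. So $\ker f^*$ is a
left dual of $\coker f$. Symmetrically $\ker\rd f$ is a right dual. Applying this
to $f^*$ and $\rd f$ shows that $\ker f$ has the duals $\coker f^*$ and
$\coker\rd f$. By induction on the number of operations needed to build an object
of $\cT$, all its iterated duals exist in $\cT$.
\end{pf}

Next we find the simple objects. Let $\Delta(w)\subset E_w$ be the intersection of
the kernels of all elementary lowering morphisms starting at $w$. Let $\nabla(w)$
be the quotient of $E_w$ by the images of all elementary raising morphisms ending
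at $w$. Evaluated on $M$, these are the kernel of the second and the cokernel of
the first map in (\ref{latmat}). Put
\[ L(w)={\rm im}\big(\Delta(w)\to\nabla(w)\big)\in\cT . \]
For words of degree at most one we have $L(w)=E_w$.

\begin{lemma}\label{simple}
The $L(w)$ are pairwise nonisomorphic simple objects of $\cA$, and
${\rm End}(L(w))=\K$.
\end{lemma}
\begin{pf}
Define a module inductively by $M(w)=\Lat_wM\oplus\Mat_wM\oplus\K$. Embed $\Lat_wM$
as the graph of its canonical map to $\Mat_wM$, and map to $\Mat_wM$ by the
projection. This module is tilting, and the last summand shows that
$L(w)(M)\ne0$.

Now let $M,N\in\cM$ be arbitrary. Let $x\in\Delta(w)(M)$ have nonzero class
$\bar x$ in $L(w)(M)$, and let $y\in\Delta(w)(N)$. Choose a linear form $\lambda$
on $M(w)$ which vanishes on $\Lat_wM$ and has $\lambda(x)=1$. Let $n$ be the degree
of $w$. Put $\varphi_w=\lambda(\cdot)y$, and put $\varphi_v=0$ for all other words
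$v$ of degree at most $n$. These maps are compatible with (\ref{latmat}). By lemma
\ref{lifting}(c) they extend to a morphism $\varphi:M\to N$.

The induced map $L(w)(\varphi)$ is $z\mapsto\lambda(z)\bar y$. So a subfunctor of
$L(w)$ which contains $\bar x$ contains every $\bar y$, and $L(w)$ is simple. An
endomorphism $t$ of $L(w)$ commutes with this map. Hence
$t(\bar y)=\lambda(t\bar x)\bar y$ for all $N$ and $y$, and $t$ is a scalar.
Finally, if $v\ne w$ has degree at most $n$ and $\bar y\neq0$, then
$L(v)(\varphi)=0$ while $L(w)(\varphi)\ne0$. So $L(v)\not\cong L(w)$.
\end{pf}

We do not need the exact fusion rules. It suffices to know that each correction
term in a product breaks the words into a bounded number of pieces.

\begin{lemma}\label{fusion}
Let $w$ end with the letter $p$ and let $w'$ begin with the letter $q$. There are
decompositions $w=uep$ and $w'=qe'u'$ such that $L(ww')$ is a subobject or a
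quotient of $L(w)\otimes L(w')$, and the corresponding cokernel or kernel is a
subquotient of
\begin{equation}\label{rest}
\bigoplus_{r\in R(pq)}L(u)\otimes L(e)\otimes L(r)\otimes L(e')\otimes L(u').
\end{equation}
\end{lemma}
\begin{pf}
By exactness of the tensor product, $\Delta$ is multiplicative across every
junction which is not lowering, and $\nabla$ is multiplicative across every
junction which is not raising. If $pq$ is neutral, this gives
$L(w)\otimes L(w')=L(ww')$.

Let $pq$ be lowering. Then $\nabla(ww')=\nabla(w)\otimes\nabla(w')$ and
$\Delta(ww')\subset\Delta(w)\otimes\Delta(w')$. So
$L(ww')\subset L(w)\otimes L(w')$. Let $ep$ be the longest final segment of $w$,
and $qe'$ the longest initial segment of $w'$, all of whose junctions are
lowering. Then $\Delta(w)=\Delta(u)\otimes\Delta(ep)$. The projection
$E_w\to\nabla(w)$ factors through $\nabla(u)\otimes E_{ep}$, so $L(w)$ is a
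quotient of $L(u)\otimes\Delta(ep)$. Treating $w'$ alike we obtain an epimorphism
\[
L(u)\otimes\Delta(ep)\otimes\Delta(qe')\otimes L(u')\longrightarrow
L(w)\otimes L(w').
\]
It maps $L(u)\otimes\Delta(epqe')\otimes L(u')$ onto $L(ww')$, because
$\Delta(ww')=\Delta(u)\otimes\Delta(epqe')\otimes\Delta(u')$. Now $\Delta(epqe')$
is the kernel of the map
\[
\Delta(ep)\otimes\Delta(qe')\ \subset\ \Delta(e)\otimes E_{pq}\otimes\Delta(e')
\longrightarrow\bigoplus_{r\in R(pq)}\Delta(e)\otimes E_r\otimes\Delta(e').
\]
The words $e$ and $e'$ have no raising junction, so $\Delta(e)=L(e)$ and
$\Delta(e')=L(e')$. Thus the cokernel of $L(ww')\subset L(w)\otimes L(w')$ is a
subquotient of (\ref{rest}).

If $pq$ is raising, apply this argument in the opposite category of $\cA$, where
$\Delta$ and $\nabla$ exchange their roles.
\end{pf}

\begin{lemma}\label{count}
If $w$ has weight $W$, then $E_w$ has length at most $2^{21W}$ in $\cA$, and all
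its composition factors are of the form $L(v)$.
\end{lemma}
\begin{pf}
We may assume that $w$ has degree $n\ge1$. Note that $n\le W$. A {\bf state} is a
sequence $(w_1,\dots,w_s)$ of nonempty words. It stands for
$L(w_1)\otimes\dots\otimes L(w_s)$. We start with the sequence of the letters of
$w$, which stands for $E_w$. As long as $s\ge2$, apply lemma \ref{fusion} to
$w_1,w_2$ and make one of the following moves.
\begin{itemize}
\item {\bf Gluing}: replace $w_1,w_2$ by the single word $w_1w_2$.
\item {\bf Contraction}: choose $r\in R(pq)$ and replace $w_1,w_2$ by the nonempty
words among $u,e,r,e',u'$. Here $u,e,e',u'$ are those chosen in the proof of the
lemma.
\end{itemize}
A contraction lowers the number of letters and raises $s$ by at most three. A
gluing lowers $s$ by one. So a complete run has at most $n$ contractions and $4n$
gluings. It ends in a state with $s\le1$, which stands for a simple object. By
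lemma \ref{fusion} and exactness, the multiplicity of a simple object in $E_w$ is
at most the number of runs which end in it. We count runs by recording three data.

The first is the sequence of the words ``gluing'' and ``contraction''. There are
at most $2^{5W+1}$ possibilities.

The second is a string of dots and brackets. Begin with one dot for each letter of
$w$. At any time each current letter is represented by a dot or by a bracketed
substring. When $pq$ is contracted, put brackets around the part of the string
which reaches from the representative of $p$ to that of $q$. This part represents
the new letter, if there is one. Mark the opening bracket with one of four
symbols: cancellation, ascent, descent with the child on the left, descent with
the child on the right. The final string has at most $3n$ symbols from an alphabet
of six. So there are at most $6^{3W+1}$ possibilities. The two letters consumed by
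a contraction are represented by the first and the last item inside its brackets.

The third is a list of vertices of the tree. We record the vertex of each letter
of the final word, of the left letter in each cancellation, and of the child in
each descent. They are listed in the order in which their representatives begin in
the string. An ascent preserves the total weight of the state. A descent lowers it
by the weight recorded, and a cancellation lowers it by twice the weight recorded.
Hence the list has total weight at most $W$. An integer $t$ has at most $2^t$
compositions, and there are at most $2^\omega$ vertices of weight $\omega$. So
there are at most $\sum_{t\le W}4^t\le4^{W+1}$ lists.

The last two data determine the vertex of every letter occurring in the run, as
one sees by working from the outer brackets inwards. Both letters consumed by an
ascent carry the parent of its result. In a descent one letter is recorded and the
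other carries the vertex of the result. In a cancellation both carry the recorded
vertex. The only choice in a contraction is that of a child in an ascent.
Therefore the three data together allow us to replay the run. The number of runs
is at most
\[ 2^{5W+1}\,6^{3W+1}\,4^{W+1}=48\cdot27648^W\le2^{21W}. \]
\end{pf}

\begin{lemma}\label{children}
For every letter $p=(a,j)$ the sum of the $E_{(b,j)}$ over the children $b$ of $a$
is a quotient of $E_p\otimes E_p$ if $p$ is positive, and a subobject if $p$ is
negative.
\end{lemma}
\begin{pf}
Let $p$ be positive. The nonidentity lowering morphisms starting at $pp$ are the
merges $pp\to(b,j)$, and none starts at a single letter. So
$\Mat_{pp}M=\bigoplus_bM((b,j))$, and $M(pp)$ maps onto this space for every
$M\in\cM$. For negative $p$ use splits and the latching space.
\end{pf}

The lemmas add up to the main result.

\begin{theo}\label{main}
Over every field $\K$ the category $\cT$ is a tensor category. It is generated by
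the self dual object $V=\bigoplus_{j\in\mathbb{Z}/4}E_{(o,j)}$, and
\[ \ell(V^{\otimes n})\le2^{23n}\qquad\mbox{for all }n. \]
In particular $\cT$ has moderate growth. It has no weak dimension function.
\end{theo}
\begin{pf}
By lemmas \ref{monoidal} and \ref{rigid}, $\cT$ is abelian, monoidal and rigid.
Each object is a subquotient of a finite sum of objects $E_w$. By lemma
\ref{count} it has finite length in $\cA$, with composition factors $L(v)$. Its
length in $\cT$ is no larger. Lemma \ref{simple} then shows that morphism spaces
are finite dimensional and that ${\rm End}(1)=\K$.

By lemma \ref{children} and induction on the level, $E_w$ is a subquotient of
$V^{\otimes W}$, where $W$ is the weight of $w$. So $V$ generates $\cT$. The object
$V^{\otimes n}$ is a sum of $4^n$ objects $E_w$ of weight $n$, and lemma
\ref{count} gives the bound. If $X$ is a subquotient of a sum of $s$ powers of $V$
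with exponents at most $m$, then $\ell(X^{\otimes n})\le s^n2^{23mn}$.

Finally, the objects $X_a=E_{(a,0)}$ are nonzero by lemma \ref{simple}. By lemma
\ref{children} they satisfy the hypothesis of proposition \ref{obstruction}.
\end{pf}

The forgetful functor on finite dimensional representations of a weak quasi Hopf
algebra or a weak Hopf algebra is of the first kind listed in proposition
\ref{sources}. That proposition therefore yields:

\begin{cor}
There is a finitely generated tensor category of moderate growth which has no
exact monoidal functor to the finite dimensional representations of a weak quasi
Hopf algebra or a weak Hopf algebra, to a finite tensor category, or to the
bimodules of finite left dimension over a division ring. It has no nonzero finite
module category, and its Grothendieck ring has no homomorphism to $\mathbb{R}$
which is nonnegative on all objects.
\end{cor}

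\subsection{The question of semisimplicity}

\begin{rem}
$\cT$ is not semisimple, and it admits neither a braiding nor a pivotal structure.
\end{rem}
\begin{pf}
Each of these properties implies $X^{**}\cong X$ for simple objects $X$, see
\cite[Sections 4.7, 4.8 and 8.9]{egno}. But $L(p)^{**}=L(p^{**})$ is not
isomorphic to $L(p)$, by lemma \ref{simple}.
\end{pf}

Our method depends on this. In a semisimple category every merge would have a
section. Vertices could then be joined, and the sign rule behind lemma \ref{reedy}
would be lost. We do not know whether every finitely generated semisimple tensor
category of moderate growth has a weak dimension function.

\end{document}
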